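# Failure of Zimm scaling for the ideal polymer in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Gaussian chain of $N$ springs in the plane, with hydrodynamic interactions that are not preaveraged, has spectral gap $N^{-2+o(1)}$. This is the exponent of a chain without hydrodynamic interactions. For a two-dimensional fluid, the preaveraged theory and the scaling law $z=d$ both predict a gap of order $N^{-1}$.

**Mathematics Subject Classification.** Primary 82D60; Secondary 60J60, 60J55.

**Keywords.** Zimm model, hydrodynamic screening, spectral gap, thick points, nonlocal operators.

## 1. Introduction

We prove that the longest relaxation time of an ideal polymer with $N$ bonds in a two-dimensional fluid is $N^{2+o(1)}$. This is the exponent found by Rouse [12] for a chain with no hydrodynamic interaction. The standard theory, due to Zimm [16], replaces the interaction by its equilibrium mean and predicts a time of order $N$. In the plane, therefore, this *preaveraging* approximation gives the wrong exponent for the spectral gap.

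The closest earlier work is [11], which sets up the dynamics of a Gaussian chain in a fluid membrane and computes its relaxation times after preaveraging. In three dimensions, preaveraging has been tested by simulation [17] and by variational bounds [9], and it is believed to affect only constants. For self-avoiding polymers and membranes, the law $z=d$ is derived to all orders of renormalised perturbation theory in [15]. Dynamic scaling in two dimensions was questioned in [14] and defended in [8], in both cases for self-avoiding chains. We know of no earlier rigorous determination of the exponent for the planar model without preaveraging.

Our proof constructs a function of the chain which measures its local density and yet is almost unchanged when the chain is carried by a flow. The function is defined by a nonlocal variational problem, which we compare with its average one scale at a time. Related nonlocal operators are studied by other methods in [3]. The probabilistic estimates use the tail of planar occupation times, in the manner of [7, 4], and the exponential supermartingales of [6]. We prove the versions we need.

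### 1.1. Background

In the bead–spring model, a polymer consists of $N+1$ beads joined by harmonic springs and driven by thermal noise. If each bead feels an independent friction, the slowest mode relaxes in a time of order $N^2$ [12].

In a solvent, a force on one bead creates a flow which moves the others. According to the usual argument [5], a coil of radius $\ell$ in $d$ dimensions drags the fluid inside it. It then has friction of order $\ell^{d-2}$ and relaxes in a time $\ell^z$ with $z=d$. For an ideal chain $\ell=\sqrt N$, so the predicted time for $d=2$ is $N$. If the plane is a membrane surrounded by a three-dimensional solvent [13], the prediction for long chains is $N^{3/2}$. These are also the orders given by preaveraging [11].

In a concentrated solution, a flow cannot move one chain without deforming many others. The hydrodynamic interaction is then expected to be *screened*, so that the Rouse exponent returns [10, 1]. Dimension two is critical for the overlap of an ideal chain with itself: a disc of radius $\ell$ about a typical bead is crossed by about $\log(N/\ell^2)$ strands. This suggests that a single planar chain can screen its own interaction, with the inverse of the number of strands as a small parameter.

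### 1.2. The planar Zimm model and the main result

Let $X=(X_0,\dots,X_N)\in(\mathbb R^2)^{N+1}$. Under the equilibrium law $\mathbb P$, the increments $X_{i+1}-X_i$ are independent standard Gaussian vectors. An *observable* is a bounded $C^1$ function of $X$ which is invariant under a common translation of the beads. We evaluate observables and their gradients at $X_0=0$.

Let $T(k)=T(-k)$ be a measurable family of real symmetric $2\times2$ matrices, independent of $N$, such that
$$0\le T(k)\le \frac{C_T}{|k|^2(1+|k|)}\,I . \tag{1.1}$$
The main example is
$$T(k)=\frac{b(k)}{|k|^2+\lambda|k|}\Big(I-\frac{k\otimes k}{|k|^2}\Big),\qquad \lambda\ge0,$$
where $0\le b(k)\le C(1+|k|)^{-1}$ accounts for the size of a bead. The case $\lambda=0$ is the Oseen tensor of a planar fluid, and $\lambda>0$ describes a membrane in a solvent.

The mobility between beads $i$ and $i'$ is $\delta_{ii'}I+\int T(k)e^{\mathrm ik\cdot(X_i-X_{i'})}dk$. For forces $\xi=(\xi_i)$ with $\sum_i\xi_i=0$, its quadratic form is
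$$\|\xi\|_X^2=\sum_i|\xi_i|^2+\int\hat\xi(k)^*T(k)\hat\xi(k)\,dk,\qquad \hat\xi(k)=\sum_i\xi_ie^{-\mathrm ik\cdot X_i}. \tag{1.2}$$
This is finite even when $\lambda=0$, because $\hat\xi(0)=0$.

The shape of the chain evolves by the reversible diffusion with Dirichlet form $\mathbb E\|\nabla F\|_X^2$. Its *longest relaxation time*, or inverse spectral gap, is
$$\tau_N=\sup_F\frac{\operatorname{Var}F}{\mathbb E\|\nabla F\|_X^2}, \tag{1.3}$$
where $F$ runs over non-constant observables. The preaveraged relaxation time is the supremum of the same ratio over linear functions.

**Theorem 1.1.** *Suppose that $T$ obeys (1.1). For every $\epsilon>0$ and all sufficiently large $N$,*
$$N^{2-\epsilon}\le\tau_N\le N^2 .$$

The constant $C_T$ need not be small, and the flow need not be incompressible. The theorem concerns the spectral gap. The slow observable we construct is supported on configurations of polynomially small probability, in which the chain is unusually thick near its first bead. We make no claim about the time at which a particular observable, such as the radius of gyration, loses most of its correlation. We also make no claim about self-avoiding chains.

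## 2. Bounds on the mobility

The upper bound in Theorem 1.1 follows from the Gaussian Poincaré inequality for the increments:
$$\operatorname{Var}F\le\mathbb E\sum_{i=1}^N\Big|\sum_{i'\ge i}\nabla_{i'}F\Big|^2\le N^2\,\mathbb E\|\nabla F\|_X^2 .$$
The rest of the paper proves the lower bound. The kernel $T$ enters only through the following lemma.

Let $n_*$ be the largest number of beads in a unit square of the integer grid. Let
$$H(\xi)=\sup_V\Big|\sum_i\xi_i\cdot V(X_i)\Big|,$$
where $V$ runs over real Schwartz vector fields with $\|\nabla V\|_2\le1$ and with Fourier support in the unit disc.

**Lemma 2.1.** *If $\sum_i\xi_i=0$, then*
$$\|\xi\|_X^2\le Cn_*\sum_i|\xi_i|^2+CH(\xi)^2, \tag{2.1}$$
$$\|\xi\|_X^2\le C\big(1+\max_i|X_i|^2\big)\Big(\sum_i|\xi_i|\Big)^2. \tag{2.2}$$

*Proof.* By duality, $\int_{|k|\le1}|k|^{-2}|\hat\xi|^2dk=(2\pi)^2H(\xi)^2$. For every $k_0\in\mathbb Z^2$,
$$\int e^{-|k-k_0|^2/2}|\hat\xi(k)|^2dk\le2\pi\sum_{i,i'}|\xi_i||\xi_{i'}|e^{-|X_i-X_{i'}|^2/2}\le Cn_*\sum_i|\xi_i|^2 .$$
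Summing against $(1+|k_0|)^{-3}$ bounds the contribution of $|k|>1$ and proves (2.1). For (2.2), use $|\hat\xi(k)|\le\sum_i|\xi_i|\min\{2,|k||X_i|\}$. ∎

## 3. The slow observable

In this section we define the function $D$ from which the test function in (1.3) will be built.

### 3.1. Scales

Fix $\epsilon\in(0,1/20)$ and a constant $M\ge1$, to be chosen later. Let $r=2^J$ be the largest power of two not exceeding $N^{1/2-\epsilon}$, and set
$$L=\log N,\qquad R=L^4,\qquad \kappa=\frac1{2\pi}\log\frac N{r^2},\qquad n=M\kappa L,\qquad N'=\lfloor N/2\rfloor .$$
Then $\epsilon L/\pi\le\kappa\le\epsilon L/\pi+1$. We will study chains which have about $n$ beads per unit area within distance of order $Rr$ from the origin.

All statements are for $N$ sufficiently large in terms of the fixed parameters. A quantity is *negligible* if it is $O(N^{-A})$ for every $A$.

Let $Y_i=(X_i-X_0)/r$. For $0\le j\le J$, let $s_j=4^{J-j}$. Then
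$$Z_{i,j}=2^j(Y_{i+s_j}-Y_i)$$
has the standard Gaussian law, which we denote by $\mathcal N$.

Let $\chi(x)=\chi_1(x/R)$, where $\chi_1$ is smooth, takes values in $[0,1]$, equals $1$ for $|x|\le1$, and vanishes for $|x|\ge2$. Put
$$c_i=\frac{\chi(Y_i)}{nr^2}\quad(0\le i<N'),\qquad c_i=0\quad\text{otherwise}.$$

At scale $j$ we describe a pair $(x,y)\in\mathbb R^2\times\mathbb R^2$ also by $x$ and $z=2^j(y-x)$. Let $\bar\nu_j$ be the measure $dx\,\mathcal N(dz)$ on pairs, and define
$$\nu_j=\sum_ic_i\,\delta_{(Y_i,Y_{i+s_j})}+(1-\chi(x))\bar\nu_j,\qquad \nu=\sum_ic_i\,\delta_{Y_i}+(1-\chi(x))\,dx .$$
Each $\nu_j$ has $x$-marginal $\nu$. We call the two summands the *bead part* and the *outer part*.

### 3.2. The variational problem

Write $[f]=f(y)-f(x)$. For $m\in\{1,2,3\}$, define a form on the Sobolev space $H^3(\mathbb R^2)$ by
$$\mathcal A_m(f,\varphi)=m\int f\varphi\,d\nu+\sum_{j=0}^J2^j\int[f][\varphi]\,d\nu_j+r^{-5}\int\nabla^3f\cdot\nabla^3\varphi\,dx. \tag{3.1}$$
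Let $A_m:H^3\to H^{-3}$ be the associated operator. With $s_*=\lceil r^2/L^4\rceil$, let
$$g=\frac1{s_*}\sum_{0\le i<s_*}\delta_{Y_i},\qquad U_m=\max_{f\in H^3}\Big(2\int f\,dg-\mathcal A_m(f,f)\Big),$$
and define
$$D=\tfrac12(U_1-2U_2+U_3). \tag{3.2}$$

The reason for this definition is as follows. Suppose that a diffeomorphism is applied to all the beads. Where $\chi=1$, its effect on the bead part can be undone by a change of $f$. It therefore changes $U_m$ only through the region $|x|\ge R$, where the maximiser will be negligible, and through the last term of (3.1), which will be small. The weights $2^j$ force the maximiser to be almost Lipschitz, and this will limit the effect of moving individual beads. The second difference in (3.2) removes the singularity of the Green function at the origin.

**Lemma 3.1.** *For every $X$, the maximiser is $f_m=A_m^{-1}g$, and $U_m=\int f_m\,dg$. The function $U_m$ is $C^1$ in $X$, its derivatives can be computed with $f=f_m$ held fixed, and $\sum_i|\nabla_iU_m|\le N^8$.*

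*Proof.* We have $\|f\|_2^2\le C\int_{|x|\ge2R}f^2+CR^6\|\nabla^3f\|_2^2$. This follows by scaling from the case $R=1$. That case is the Poincaré inequality modulo quadratic polynomials on the disc of radius $3$, since a polynomial is controlled by its values on an annulus.

Hence $\mathcal A_m(f,f)\ge N^{-3}\|f\|_{H^3}^2$. Thus $A_m$ is invertible and $\|f_m\|_{H^3}\le CN^3$. The map $x\mapsto\delta_x\in H^{-3}$ is $C^1$ with bounded derivative. So $g$ and $A_m$ are $C^1$ functions of $X$, and the norms of their partial derivatives sum to at most $CN$. The claims follow by differentiating $\langle g,A_m^{-1}g\rangle$. ∎

## 4. Regular configurations

We now divide the proof into a deterministic statement and a probabilistic one.

Let $\mathcal Q_l$ be the set of half-open dyadic squares of side $2^{-l}$. Given an integer $K$, a number $\rho>0$ and $Q\in\mathcal Q_{j+K}$, we say that $\nu_j$ is *$(K,\rho)$-flat on $Q$* if
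$$\big|\nu_j\{x\in Q,\ z\in B\}-\rho\,|Q|\,\mathcal N(B)\big|\le8^{-K}|Q|$$
for every $B\in\mathcal Q_K$ contained in $[-K,K]^2$. The errors sum over $B$ to at most $4K^22^{-K}|Q|$.

**Definition.** A configuration is *regular*, with parameters $C_1$ and $K$, if the following hold.

* **(R1)** $|X_i-X_{i'}|\le L|i-i'|^{1/2}$ for all $i,i'$, and $n_*\le L^3$.
* **(R2)** For $0\le j\le l\le J$ and $Q\in\mathcal Q_l$,
$$\int\big(\mathbf 1_Q(x)+\mathbf 1_Q(y)\big)\big(1+|z|^{2-\epsilon}\big)\,d\nu_j\le C_1(1+l-j)|Q| .$$
* **(R3)** For $0\le j\le J$, the measure $\nu_j$ is $(K,1)$-flat on every $Q\in\mathcal Q_{j+K}$.

A configuration has *density $\rho$ at level $K'$* if, for all $j\le K'$, the measure $\nu_j$ is $(K',\rho)$-flat on every $Q\in\mathcal Q_{j+K'}$ contained in $[-K',K']^2$.

**Theorem 4.1.** *Given $\epsilon$ and $C_1$, there is a choice of $K$ for which the following hold, whatever the value of $M$.*

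*(a) Every regular configuration satisfies $\|\nabla D\|_X^2\le L^Cr^{-4(1-\epsilon)}$.*

*(b) There is an absolute constant $c_*>0$ with the following property. For each $\delta>0$ there exists $K'$ such that $|D-c_*/\rho|\le\delta$ for every regular configuration which has density $\rho\in[\frac12,2]$ at level $K'$.*

Let $u_1$ be a smooth probability density supported in the unit disc. Define
$$u(x)=r^{-2}u_1\big(x/r-(5R,0)\big),\qquad S(v)=\sum_{0\le i<N'}v(X_i-X_0),\qquad \varrho=S(u)/n .$$
Let $\Omega$ be the event that $\varrho\in[\frac12,2]$ and that $X$ is regular and has density $\varrho$ at level $K'$.

**Theorem 4.2.** *(a) For fixed $M$ and $a>0$, $\ \mathbb P(\varrho\ge a)=N^{-Ma+o(1)}$.*

*(b) There is a constant $C_1$, depending only on $\epsilon$, with the following property. For every $K$ there exists $M\ge1$ such that, with $\eta=\epsilon/M$ and for every $K'$,*
$$\mathbb P\big(\{\varrho\ge1-2\eta\}\setminus\Omega\big)\le N^{-M-25}.$$

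The parameters are thus chosen in the order $\epsilon,C_1,K,M,K'$, and $N$ is taken large last. Theorem 4.1 is proved in Sections 5–7 and Theorem 4.2 in Section 8.

## 5. Comparison with the averaged form

In this section we estimate $A_m^{-1}$ for regular configurations. Constants may depend on $\epsilon$ and $C_1$.

### 5.1. Norms

Let $(P_l)_{l\ge0}$ be an inhomogeneous Littlewood–Paley decomposition with real even kernels $\varphi_l$; see [2, Chapter 2]. With $\Phi_l(x)=4^l(1+2^l|x|)^{-3}$, we have
$$|\varphi_l|\le C\Phi_l,\qquad|\varphi_l(y)-\varphi_l(x)|\le C\min\{1,2^l|y-x|\}\big(\Phi_l(x)+\Phi_l(y)\big). \tag{5.1}$$

We use two exponents, $\gamma=\frac13$ and $\gamma=1-\epsilon$. Set
$$\alpha_l=2^{\gamma(l\wedge J)+\frac72(l-J)_+},\qquad \beta_l=2^{(1-\gamma)(l\wedge J)+\frac52(l-J)_+},$$
$$\|f\|_{(\gamma)}=\sup_l\alpha_l\|P_lf\|_\infty,\qquad\|\mu\|'_{(\gamma)}=\sup_l\beta_l^{-1}\|P_l\mu\|_\infty .$$
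By Bernstein's inequality,
$$\|f\|_{C^\gamma}\le C\|f\|_{(\gamma)},\qquad\|\nabla^qf\|_\infty\le Cr^{q-\gamma}\|f\|_{(\gamma)}\quad(q=1,2,3), \tag{5.2}$$
where the Hölder norm includes the supremum norm.

Let $\bar A_m$ be the operator obtained from (3.1) by replacing $\nu$ and $\nu_j$ with $dx$ and $\bar\nu_j$. Its symbol is
$$\bar A_m(k)=m+2\sum_{j=0}^J2^j\big(1-e^{-4^{-j}|k|^2/2}\big)+r^{-5}|k|^6. \tag{5.3}$$

On the Fourier support of $P_l$, this is at least $c\,\alpha_l\beta_l=c\,2^{(l\wedge J)+6(l-J)_+}$. To see this, use the mass when $l=0$, the term $j=l$ when $1\le l\le J$, and the last term when $l>J$. On the same set, a derivative of order $q$ of the $j$th summand is at most $C_q2^{-ql}2^j\min\{1,4^{l-j}\}$. So derivatives of order $q$ of (5.3) are at most $C_q2^{-ql}\alpha_l\beta_l$.

It follows that the kernel of $\bar A_m^{-1}$, localised to these frequencies, has $L^1$ norm at most $C/(\alpha_l\beta_l)$. Hence
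$$\|\bar A_m^{-1}\mu\|_{(\gamma)}\le C\|\mu\|'_{(\gamma)}. \tag{5.4}$$

Next, sum (R2) over squares, and use $\Phi_l\le4^{l-J}\Phi_J$ when $l>J$. For all $x_0$, all $l\ge0$ and all $j\le J$, this gives
$$\int\big(\Phi_l(x-x_0)+\Phi_l(y-x_0)\big)\big(1+|z|^{2-\epsilon}\big)\,d\nu_j\le C\big(1+(l-j)_+\big)4^{(l-J)_+}. \tag{5.5}$$
The same bound holds for $\bar\nu_j$. The case $j=J$ gives
$$\int\Phi_l(x-x_0)\,d\nu\le C4^{(l-J)_+}. \tag{5.6}$$

### 5.2. The perturbation estimate

**Proposition 5.1.** *If $K$ is sufficiently large, then for every regular configuration, both values of $\gamma$, and every $\mu\in H^{-3}$,*
$$\|A_m^{-1}\mu\|_{(\gamma)}\le C\|\mu\|'_{(\gamma)} .$$

*Proof.* We claim that, for any $\delta>0$ and all sufficiently large $K$,
$$\|(A_m-\bar A_m)f\|'_{(\gamma)}\le\delta\|f\|_{C^\gamma}. \tag{5.7}$$
This suffices. Indeed, $f=A_m^{-1}\mu$ belongs to $H^3\subset C^\gamma$ and solves $\bar A_mf=\mu-(A_m-\bar A_m)f$. By (5.4) and (5.7),
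$$\|f\|_{(\gamma)}\le C\|\mu\|'_{(\gamma)}+C\delta\|f\|_{C^\gamma}.$$
The last term is finite, and by (5.2) it can be absorbed when $\delta$ is small.

To prove (5.7), let $\|f\|_{C^\gamma}\le1$ and test against $\varphi=\varphi_l(\cdot-x_0)$. The terms containing $\nabla^3$ cancel. We treat the others according to the distance between $j$ and $l$.

*Distant scales.* If $j\ge l$, then (5.1), (5.5) and $1+\gamma\le2-\epsilon$ give
$$2^j\int|[f][\varphi]|\,d\nu_j\le C2^j\,2^{-\gamma j}\,2^{l-j}=C2^{-\gamma(j-l)}\beta_l. \tag{5.8}$$
If $j<l$, they give
$$2^j\int|[f][\varphi]|\,d\nu_j\le C2^{(1-\gamma)j}(1+l-j)4^{(l-J)_+}\le C(1+l-j)2^{-\epsilon(l-j)}\beta_l .$$
By (5.6), the mass term is at most $C2^{-\epsilon l}\beta_l$. All three bounds also hold for the averaged measures.

We can therefore choose $d_0$, independently of $K$ and $N$, so that the terms with $|j-l|>d_0$ contribute at most $\delta\beta_l/2$. For this purpose the mass term is counted as a term with $j=0$.

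*Nearby scales.* Suppose $|j-l|\le d_0$, and use the variables $x'=2^j(x-x_0)$ and $z$. The difference to be estimated is
$$2^{(1-\gamma)j}\int\Psi\,d(4^j\nu_j-4^j\bar\nu_j),\qquad\Psi=(2^{\gamma j}[f])(4^{-j}[\varphi]).$$
Here $2^{(1-\gamma)j}\le2^{d_0}\beta_l$. On compact sets of $(x',z)$, the functions $\Psi$ are Hölder continuous uniformly in $f,j,l,x_0$. They also obey
$$|\Psi|\le C(d_0)\,(1+|z|^\gamma)\big(\Phi_0(x')+\Phi_0(x'+z)\big).$$

By (5.5) with $l=j$, and by (R2), the region where $|z|>t$ or $|x'|>2t$ contributes $O(1/t)$ to the integral. On the remaining compact set, (R3) bounds the integral by a quantity which tends to zero, uniformly, as $K\to\infty$. The mass term is treated in the same way, with $\Psi=mf(x)\varphi(x)$ and the measure $\nu_0$.

There are at most $2d_0+2$ such terms. Choosing first $t$ and then $K$ proves (5.7). ∎

We fix $K$ as in Proposition 5.1. We take it large enough that (R3) also implies $\nu(Q)\ge|Q|/2$ for every $Q\in\mathcal Q_J$.

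By (R1), the measure $g$ is supported in $|x|\le1/L$, and so $g\le nL^4\nu\le L^7\nu$. Hence (5.6) and Proposition 5.1 give
$$\|f_m\|_{(1-\epsilon)}\le CL^7. \tag{5.9}$$

### 5.3. Localisation

We use exponential weights, in the manner of Combes and Thomas, to show that $f_m$ is negligible in the outer region.

**Lemma 5.2.** *Let $\omega_0(x)=L^{-2}(1+|x|^2)^{1/2}$. Every regular configuration satisfies $\|e^{\omega_0}f_m\|_{H^3}\le Cr^5$.*

*Proof.* We first show that, for $w\in H^3$,
$$\|w\|_2^2\le C\int w^2d\nu+Cr^{-5}\|\nabla^3w\|_2^2. \tag{5.10}$$
For $Q\in\mathcal Q_J$, the Sobolev inequality and $\nu(Q)\ge|Q|/2$ give
$$\int_Qw^2dx\le C\int_Qw^2d\nu+C\int_Q\big(r^{-2}|\nabla w|^2+r^{-4}|\nabla^2w|^2\big)dx .$$
Now sum over $Q$ and use $r^{-2}|k|^2+r^{-4}|k|^4\le2r^{-1/3}(1+r^{-5}|k|^6)$. This proves (5.10).

Let $\omega$ be smooth and bounded, with $0\le\omega\le\omega_0$ and $|\nabla^q\omega|\le CL^{-2}$ for $q=1,2,3$. Put $w=e^\omega f_m$. We estimate $\mathcal A_m(e^{-\omega}w,e^\omega w)$ from below, using
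$$[e^{-\omega}w][e^\omega w]=[w]^2-2(\cosh[\omega]-1)\,w(x)w(y).$$

On the bead part of $\nu_j$, (R1) gives $\cosh[\omega]-1\le C4^{-j}L^{-2}$. Since $2|w(x)w(y)|\le3w(x)^2+[w]^2$, the bead parts of the jump terms contribute at least $-CL^{-2}\int w^2d\nu$. The outer parts contribute at least $-CL^{-4}\|w\|_2^2$, by integration over the Gaussian variable $z$. By the Leibniz rule and interpolation,
$$\int\nabla^3(e^{-\omega}w)\cdot\nabla^3(e^\omega w)\ge\tfrac12\|\nabla^3w\|_2^2-CL^{-2}\|w\|_2^2 .$$

With (5.10), these bounds yield
$$cr^{-5}\|w\|_{H^3}^2\le\mathcal A_m(f_m,e^\omega w)=\int e^\omega w\,dg\le C\|w\|_{H^3}.$$
Finally, let $\omega$ increase to $\omega_0$. ∎

Since $\omega_0\ge L^2/2$ for $|x|\ge R/2$, the $C^1$ and $H^3$ norms of $f_m$ on that region are negligible. This remains true with a polynomial weight in $x$.

## 6. Measurement of the density

In this section we prove Theorem 4.1(b).

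For $h\in L^2(\nu)$, let $W_mh=A_m^{-1}(h\nu)$. Regarded as operators on $L^2(\nu)$, the $W_m$ are bounded and self-adjoint. They obey the resolvent identity $W_m-W_{m'}=(m'-m)W_mW_{m'}$, and in particular they commute. Write $g=h_0\nu$, so that $\|h_0\|_{L^1(\nu)}=1$. Then
$$D=\int W_2W_1W_3h_0\,dg. \tag{6.1}$$

By Hölder's inequality and (5.6),
$$\|P_l(h\nu)\|_\infty\le C\big(2^l4^{(l-J)_+}\big)^{2/3}\|h\|_{L^3(\nu)}\le C\beta_l\|h\|_{L^3(\nu)},$$
where $\beta_l$ is taken with $\gamma=\frac13$. Proposition 5.1 now gives the first of the bounds
$$\|W_mh\|_{C^{1/3}}\le C\|h\|_{L^3(\nu)},\quad\|W_mh\|_{L^{3/2}(\nu)}\le C\|h\|_{L^1(\nu)},\quad\|W_mh\|_{L^3(\nu)}\le C\|h\|_{L^{3/2}(\nu)}. \tag{6.2}$$
The second follows by duality, and the third by the Riesz–Thorin theorem.

Let
$$A_m^\infty(k)=m+2\sum_{j\ge0}2^j\big(1-e^{-4^{-j}|k|^2/2}\big).$$
This symbol is smooth and comparable to $1+|k|$. The derivative bounds below (5.3) apply to it with $J=\infty$, so it is invertible on tempered distributions. The kernel $\mathcal G_m$ of its inverse is even, and it lies in $L^{3/2}$ because $\|P_l\mathcal G_m\|_{3/2}\le C2^{-l/3}$. Define
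$$c_*=(\mathcal G_1*\mathcal G_2*\mathcal G_3)(0)=\frac1{(2\pi)^2}\int\frac{dk}{A_1^\infty A_2^\infty A_3^\infty}\in(0,\infty).$$

*Proof of Theorem 4.1(b).* It suffices to show that $D\to c_*/\rho$ along any sequence of regular configurations for which $N\to\infty$, $K'\to\infty$, and the densities at level $K'$ converge to some $\rho\in[\frac12,2]$.

Along such a sequence, $\nu_j\to\rho\bar\nu_j$ vaguely for each $j$. By (R2), also $\nu\to\rho\,dx$ vaguely. The support of $g$ shrinks to the origin.

We first prove the following statement.

> $(*)$ Suppose that $h_N\in L^2(\nu)$ is bounded in $L^3(\nu)$, and that $h_N\nu\to h\,dx$ vaguely with $h\in L^3$. Then $W_mh_N\to\rho^{-1}\mathcal G_m*h$ locally uniformly.

By (6.2), the functions $w_N=W_mh_N$ are bounded in $C^{1/3}$. Let $w$ be a subsequential locally uniform limit. For $\varphi\in C_c^\infty$, we pass to the limit in
$$\mathcal A_m(w_N,\varphi)=\int\varphi h_N\,d\nu .$$
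The last term of (3.1) equals $-r^{-5}\int w_N\Delta^3\varphi$, which tends to zero. As in (5.8), the terms with $j>j_0$ sum to $O(2^{-j_0/3})$ uniformly in $N$. Each remaining term converges, because (R2) controls the tail in $z$. Thus $\rho A_m^\infty w=h$. This determines $w$ and proves $(*)$.

Let $e_N=W_1W_3h_0$. By (6.2), it is bounded in $L^3(\nu)$. Hence every subsequence has a further subsequence along which $e_N\nu\to e\,dx$ vaguely, with $e\in L^3$.

To identify $e$, let $\varphi\in C_c^\infty$. Since $\varphi\nu\to\rho\varphi\,dx$, statement $(*)$ gives $W_1\varphi\to\mathcal G_1*\varphi$. The functions $W_1\varphi$ are bounded in $L^3(\nu)$, so $(*)$ applies once more:
$$\int\varphi e_N\,d\nu=\int W_3W_1\varphi\,dg\to(\mathcal G_3*\mathcal G_1*\varphi)(0).$$
Therefore $e=\mathcal G_1*\mathcal G_3$. A last application of $(*)$, with (6.1), gives $D=\int W_2e_N\,dg\to c_*/\rho$. ∎

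## 7. Cancellation of the force

In this section we prove Theorem 4.1(a). Let $X$ be regular, let $\gamma=1-\epsilon$, and write $f=f_m$, $f(i)=f(Y_i)$ and $\xi=\nabla U_m$. It suffices to bound $\|\xi\|_X^2$ for each $m$.

### 7.1. The force on a bead

Define
$$p_i=\frac{\mathbf 1_{i<s_*}}{s_*}-mc_if(i)-\sum_{j=0}^J2^j\Big(c_i\big(f(i)-f(i+s_j)\big)+c_{i-s_j}\big(f(i)-f(i-s_j)\big)\Big),$$
omitting terms whose coefficient $c$ is zero. The equation $A_mf=g$ says that
$$\sum_ip_i\varphi(Y_i)=r^{-5}\int\nabla^3f\cdot\nabla^3\varphi+\mathcal A^{\rm out}(f,\varphi)\qquad(\varphi\in H^3), \tag{7.1}$$
where $\mathcal A^{\rm out}$ collects the outer parts in (3.1). In particular, $\Delta^3f$ is a finite sum of point masses plus an $L^2$ function. Hence $f\in H^4$.

By Lemma 3.1, for $i\ge1$,
$$\xi_i=2r^{-1}p_i\nabla f(Y_i)+\mathrm{err}_i, \tag{7.2}$$
where $\mathrm{err}_i$ comes from differentiating $c_i$. This error vanishes unless $R\le|Y_i|\le2R$. By (R1), it involves $f$ only at points of modulus at least $R-L$. So $\sum_i|\mathrm{err}_i|$ is negligible, by Lemma 5.2.

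### 7.2. The response to a flow

Let $v$ be a smooth bounded vector field such that, for $q=1,2,3$,
$$|v(0)|\le1,\qquad\|\nabla^qv\|_\infty\le Cr^q,\qquad\|\nabla^qv\|_2\le r^{q-1}. \tag{7.3}$$
We apply (7.1) with $\varphi=v\cdot\nabla f$.

The term $\mathcal A^{\rm out}(f,\varphi)$ is negligible. Indeed, its integrands have $|x|\ge R$, and in the jump terms either $|y|\ge R/2$ or $|y-x|\ge R/2$. Lemma 5.2 and the Gaussian tail cover these cases.

In the other term, the part in which no derivative falls on $v$ is
$$\int\nabla^3f\cdot(v\cdot\nabla)\nabla^3f=-\tfrac12\int(\operatorname{div}v)\,|\nabla^3f|^2 .$$
Thus, up to a negligible error,
$$\Big|\sum_ip_i(v\cdot\nabla f)(Y_i)\Big|\le Cr^{-5}\sum_{q=1}^3\int|\nabla^qv|\,|\nabla^{4-q}f|\,|\nabla^3f|. \tag{7.4}$$

For constant $v$, the right side vanishes. Since $\sum_i\xi_i=0$, it follows that (7.2) holds also for $i=0$, with a negligible error.

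For general $v$, the region $|x|>R$ makes a negligible contribution to (7.4). On $|x|\le R$ we use the Cauchy–Schwarz inequality, (5.2) and (5.9). The right side of (7.4) is then at most
$$L^C\sum_{q=1}^3r^{-5}\,r^{q-1}\,r^{4-q-\gamma}\,r^{3-\gamma}=3L^Cr^{1-2\gamma}.$$

If $V$ is as in the definition of $H(\xi)$, then $v(y)=V(ry)-V(0)$ obeys (7.3), by Bernstein's inequality. Moreover, $\sum_i\xi_i\cdot V(X_i)=\sum_i\xi_i\cdot v(Y_i)$. With (7.2), we conclude that
$$H(\xi)\le L^Cr^{-2\gamma}. \tag{7.5}$$

### 7.3. The diagonal term

By (R1), (5.2) and (5.9), we have $|f(i)-f(i\pm s_j)|\le L^C2^{-\gamma j}$. Therefore $|p_i|\le L^Cr^{-1-\gamma}$. Also $\|\nabla f\|_\infty\le L^Cr^{1-\gamma}$.

Since $n_*\le L^3$, at most $L^Cr^2$ of the $c_i$ are non-zero, and hence the same is true of the $p_i$. By (7.2),
$$\sum_i|\xi_i|^2\le L^Cr^2\big(r^{-1}\,r^{-1-\gamma}\,r^{1-\gamma}\big)^2=L^Cr^{-4\gamma}. \tag{7.6}$$
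Inserting (7.5) and (7.6) into (2.1) proves Theorem 4.1(a). ∎

## 8. Thick configurations

In this section we prove Theorem 4.2. The main point is that a thick region with uneven density is much less likely than a thick region with even density.

### 8.1. Occupation densities

Call a dyadic square $Q$ *central* if it lies in the disc $|x|\le3R$ and its side is between $2^{-J-K}$ and $1$. There are at most $N$ central squares. For such a square, let $v_Q$ be the uniform probability density on $rQ$, and let $\Delta_Q=\frac1{2\pi}\log(1/|Q|)$.

**Lemma 8.1.** *Fix $a>0$, $\theta\in(0,1)$ and $t>0$. Uniformly over central squares with $t\Delta_Q\le\theta\kappa/4$,*
$$\mathbb P\big(\varrho\ge a,\ |S(v_Q)-S(u)|\ge\theta S(u)\big)\le N^{-Ma(1+t\theta/2)+o(1)} .$$

*Proof.* Let $\Pi$ be the transition operator of the walk, and let $G=\sum_{k\ge0}e^{-k/N}\Pi^k$.

Consider a probability density $v\le C\ell^{-2}$ supported within distance $C\ell$ of a point $x_v$, where $\ell$ is bounded below by a constant. Put $\Lambda=\ell^2+|x-x_v|^2$. The terms with $k\le\Lambda$ contribute $O(1)$ to $Gv(x)$. For $k>\Lambda$ we have $\Pi^kv(x)=(2\pi k)^{-1}(1+O(\Lambda/k))$. Hence
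$$Gv(x)=\frac1{2\pi}\log\Big(1+\frac N\Lambda\Big)+O(1).$$

For $v=v_Q$, this has the following consequences.

* On $|x|\le10Rr$, we have $Gu=\kappa+O(\log L)$ and $|Gv-Gu|\le\Delta_Q+O(\log L)$.
* On $|x|>10Rr$, we have $|Gv-Gu|=O(1)$.
* On the support of $u$, we have $Gv=\kappa+O(\log L)$.
* On $rQ$, we have $Gv=\kappa+\Delta_Q+O(1)$.

Let $t'=\pm t$, and set
$$\sigma=(1-t')u+t'v,\qquad\psi=\sqrt L+G\sigma .$$
The first two facts give $1\le\psi\le CL$. Moreover,
$$e^{-1/N}\Pi\psi\le\psi-\sigma\le\psi e^{-\sigma/\psi}.$$
So $e^{-i/N}\psi(X_i)\exp\sum_{i'<i}(\sigma/\psi)(X_{i'})$ is a supermartingale, and
$$\mathbb E\exp S(\sigma/\psi)\le CL. \tag{8.1}$$

The values of $\psi$ on the two supports give
$$S(\sigma/\psi)\ge\frac{1-t'-o(1)}\kappa\,S(u)+\frac{t'-o(1)}{\kappa+t'\Delta_Q}\,S(v).$$
If $S(v)\ge(1+\theta)S(u)$, take $t'=t$. If $S(v)\le(1-\theta)S(u)$, take $t'=-t$. In the two cases, $S(\sigma/\psi)$ is at least $S(u)/\kappa$ times, respectively,
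$$1-t+t\,\frac{1+\theta}{1+\theta/4}-o(1)\qquad\text{and}\qquad1+t-t\,\frac{1-\theta}{1-\theta/4}-o(1).$$
Both factors exceed $1+t\theta/2$. Since $S(u)/\kappa=ML\varrho$, the lemma follows from (8.1) and Markov's inequality. ∎

*Proof of Theorem 4.2(a).* Let $\Sigma=S(u)/\kappa$. Taking $t'=0$ in (8.1) gives
$$\mathbb Ee^{(1-o(1))\Sigma}\le CL, \tag{8.2}$$
which implies the upper bound.

For the lower bound, fix $\delta\in(0,1)$ and let $q=\lceil aML/(1-\delta)\rceil$. Expand $S(u)^q$, and keep only terms with distinct positive times whose successive gaps, starting from time $0$, are at most $N/(4q)$. The Markov property gives
$$\mathbb ES(u)^q\ge q!\Big(\inf_{|x|\le10Rr}\sum_{1\le k\le N/(4q)}\Pi^ku(x)\Big)^q\ge q!\,\big(\kappa-O(\log L)\big)^q .$$
Thus $\mathbb E\Sigma^q\ge(q/e)^qe^{-o(L)}$.

By (8.2), the event $|\Sigma/q-1|>\delta$ contributes at most $(q/e)^qe^{-cL}$ to this moment, for some $c>0$. Consequently
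$$\mathbb P(\varrho\ge a)\ge\mathbb P(|\Sigma/q-1|\le\delta)\ge e^{-q}(1+\delta)^{-q}e^{-o(L)} .$$
Now let $\delta\downarrow0$. ∎

### 8.2. Moment bounds

**Lemma 8.2.** *There is a constant $C_1$, depending only on $\epsilon$, such that for every $M\ge1$, conditions (R1) and (R2) hold with probability at least $1-N^{-2M}$.*

*Proof.* Fix $j\le l\le J$, a square $Q\in\mathcal Q_l$ and $t\ge0$. Write $s=s_j$ and $\alpha=r^2|Q|$, so that $\alpha\ge1$ and $s=4^{l-j}\alpha$. Let $I_t$ be either of the counts
$$\#\{i<N':Y_i\in Q,\ |Z_{i,j}|\ge t\},\qquad\#\{i<N':Y_{i+s}\in Q,\ |Z_{i,j}|\ge t\}.$$

We bound the moments of $I_t$ by Kac's method. Expand $I_t^q$ and order the times of the visits to $Q$. From any starting point, the probability of being in $rQ$ after $k$ steps is at most $\min\{1,\alpha/k\}$.

If two successive visits are separated by $k\ge2s$ steps, retain the condition on the increment at the beginning of that gap (for the first count) or at its end (for the second). This gap then has conditional probability at most $e^{-t^2/2}\alpha/(k-s)$. Discard all other conditions on increments. Summing over the gaps gives
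$$\mathbb EI_t^q\le q!\,(N+1)\,\lambda_t^{q-1},\qquad\lambda_t=C\alpha\big(1+l-j+Le^{-t^2/2}\big).$$
Hence
$$\mathbb P(I_t\ge2\lambda_tb)\le3Ne^{-b}\qquad(b>0). \tag{8.3}$$

The first part of (R1) fails with negligible probability, by the Gaussian tail. The argument above, with $t=0$ and $b=L^{3/2}$, applies also to the number of all beads in a unit square. A union bound shows that the second part of (R1) fails with negligible probability.

For (R2), take $b=(2M+10)L$. Outside an event of probability $N^{-2M-1}$, every $|Z_{i,j}|$ is at most $\sqrt{2b}$, and $I_t<2\lambda_tb$ for all $j\le l\le J$, all central $Q\in\mathcal Q_l$ and all integers $t\le\sqrt{2b}$. The sum of $1+|Z_{i,j}|^{2-\epsilon}$ over the visits to $Q$ is then at most
$$C\sum_{t\le\sqrt{2b}}(1+t)^{1-\epsilon}I_t\le Cb\alpha\big(L+(1+l-j)b^{1-\epsilon/2}\big)\le CML^2\alpha(1+l-j).$$
The last step uses $b^{1-\epsilon/2}\le L$, which holds for large $N$. The constant $C$ is absolute.

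Divide by $nr^2\ge M\epsilon L^2r^2/\pi$. The factor $M$ cancels, and we obtain (R2) for the bead part with constant $C/\epsilon$. Squares which are not central receive no contribution from the bead part. The outer part satisfies (R2) with an absolute constant. ∎

### 8.3. Flatness

For a square $Q$, let $I(Q)=\#\{i<N':Y_i\in Q\}$. Let $I_j(Q,B)$ count those of these indices for which $Z_{i,j}\in B$.

**Lemma 8.3.** *Fix an integer $K''$. Outside an event of negligible probability,*
$$|I_j(Q,B)-\mathcal N(B)I(Q)|\le L^{-1/4}I(Q)+4^{K''}L^{7/4}r^2|Q|$$
*for all $j\le J$, all central $Q\in\mathcal Q_{j+K''}$, and all $B\in\mathcal Q_{K''}$ contained in $[-K'',K'']^2$.*

*Proof.* Let $\lambda=L^{-1/4}$, and put
$$\Theta_i=\mathbf 1_Q(Y_i)\Big(\pm\lambda\big(\mathbf 1_B(Z_{i,j})-\mathcal N(B)\big)-\lambda^2\Big).$$
Along one residue class modulo $s_j$, the increments $Z_{i,j}$ do not overlap. By Hoeffding's lemma and successive conditioning, the exponential of the sum of $\Theta_i$ over one class has mean at most $1$. Averaging over the classes and using convexity, we obtain
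$$\mathbb E\exp\Big(s_j^{-1}\sum_{i<N'}\Theta_i\Big)\le1 .$$
Thus $\sum_i\Theta_i\le L^{3/2}s_j$, except with probability $e^{-L^{3/2}}$. Since $s_j=4^{K''}r^2|Q|$, a union bound completes the proof. ∎

*Proof of Theorem 4.2(b).* Take $C_1$ from Lemma 8.2, and set
$$\theta=\frac{8^{-K}}{10},\qquad M=\frac{120}{\epsilon\theta^2},\qquad\theta'=\frac{8^{-K'}}{10}.$$
Then $2\eta\le\theta$ and $M(1-2\eta)=M-2\epsilon$. From the event $\{\varrho\ge1-2\eta\}$ we remove the following events.

1. The event that $\varrho\ge1+\theta$. By part (a), its probability is $N^{-M-M\theta+o(1)}$.
2. The event that $|S(v_Q)-S(u)|\ge\theta S(u)$ for some central $Q$. Since $\Delta_Q\le L/(2\pi)$, Lemma 8.1 applies with $t=\epsilon\theta/2$. We have $(M-2\epsilon)(1+\epsilon\theta^2/4)\ge M+29$, so the total probability is at most $N^{-M-28+o(1)}$.
3. The event that $|S(v_Q)-S(u)|\ge\theta'S(u)$ for one of the finitely many squares used to define density at level $K'$. For these squares $\Delta_Q=O(1)$, so Lemma 8.1 applies with $t=2/\theta'$. The probability is at most $N^{-2M+4\epsilon+o(1)}$.
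4. The exceptional events of Lemma 8.2, and of Lemma 8.3 for $K''=K$ and $K''=K'$.

Together these events have probability at most $N^{-M-25}$. We check that what remains lies in $\Omega$.

Conditions (R1) and (R2) hold, and $|\varrho-1|\le\theta$. For central $Q$, the ratio $I(Q)/(nr^2|Q|)=S(v_Q)/n$ is within $3\theta$ of $1$. The function $\chi$ varies by $O(1/R)$ on $Q$, and $L^{7/4}=o(n)$. Hence Lemma 8.3 gives, for central $Q\in\mathcal Q_{j+K}$,
$$\big|\nu_j\{x\in Q,\ z\in B\}-|Q|\mathcal N(B)\big|\le(3\theta+o(1))|Q| .$$
On the other squares of $\mathcal Q_{j+K}$ we have $\chi=0$, and the left side vanishes. This proves (R3).

For the squares in item 3 we have $\chi=1$, and $S(v_Q)/n$ is within $2\theta'$ of $\varrho$. The same argument shows that $X$ has density $\varrho$ at level $K'$. ∎

## 9. The relaxation time

It remains to combine Theorems 4.1 and 4.2.

*Proof of the lower bound in Theorem 1.1.* Given $\epsilon$, take $C_1$ from Theorem 4.2, then $K$ from Theorem 4.1, and then $M$ and $\eta=\epsilon/M$ from Theorem 4.2. By Theorem 4.1(b), we can choose $K'$ so that
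$$D>0\quad\text{and}\quad|c_*/D-\varrho|\le\eta/2\qquad\text{on }\Omega. \tag{9.1}$$

Choose smooth functions $\zeta_1,\zeta_2:\mathbb R\to[0,1]$, independent of $N$, such that
$$\zeta_1=1\ \text{ on }\Big(-\infty,\frac{c_*}{1+\eta/2}\Big],\qquad\zeta_1=0\ \text{ on }\Big[\frac{c_*}{1-\eta/2},\infty\Big),$$
$$\zeta_2=0\ \text{ on }(-\infty,1-2\eta],\qquad\zeta_2=1\ \text{ on }[1-\eta,\infty).$$
Our test function is
$$F=\zeta_1(D)\,\zeta_2(\varrho).$$
It is an observable, by Lemma 3.1.

We first bound its variance. We have $F=0$ when $\varrho\le1-2\eta$, and this event has probability tending to $1$. By (9.1), $F=1$ on $\Omega\cap\{\varrho\ge1+\eta\}$. Theorem 4.2 therefore gives
$$\operatorname{Var}F\ge\mathbb P(F=0)\,\mathbb P(F=1)\ge N^{-M-\epsilon+o(1)}. \tag{9.2}$$

We next bound its Dirichlet form. The gradient of $F$ vanishes unless $\varrho\ge1-2\eta$. On $\Omega$, (9.1) shows that $\zeta_1(D)=0$ whenever $\varrho\le1-\eta$. Thus the derivative of $\zeta_2$ makes no contribution on $\Omega$, and Theorem 4.1(a) gives
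$$\|\nabla F\|_X^2\le C\|\nabla D\|_X^2\le L^Cr^{-4(1-\epsilon)}\le N^{-2+6\epsilon+o(1)}\qquad\text{on }\Omega .$$

For arbitrary configurations, Lemma 3.1 and the definition of $\varrho$ give $\sum_i|\nabla_iF|\le N^9$. By (2.2), we then have $\|\nabla F\|_X^2\le N^{21}$ when $\max_i|X_i|\le N$. By (2.2) and the Gaussian tail, the event $\max_i|X_i|>N$ makes a negligible contribution to the expectation. Using both parts of Theorem 4.2, we obtain
$$\mathbb E\|\nabla F\|_X^2\le N^{-2+6\epsilon+o(1)}\,N^{-M+2\epsilon}+2N^{21}N^{-M-25}\le N^{-M-2+8\epsilon+o(1)}. \tag{9.3}$$

The factors $N^{-M}$ cancel in the ratio of (9.2) to (9.3), so $\tau_N\ge N^{2-9\epsilon-o(1)}$. Since $\epsilon$ can be taken arbitrarily small, the theorem follows. ∎
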